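\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Q{\mathcal Q}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\Re{\operatorname{Re}}

\title[Toeplitz operators, skew Carleson measures and finite type]
{Toeplitz operators and skew Carleson measures on weakly pseudoconvex domains:
the exact range and the role of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abate, Mongodi and Raissy showed that on a strongly pseudoconvex domain, under
two conditions on the parameters, a positive Toeplitz operator between weighted
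Bergman spaces is bounded exactly when its symbol is a skew Carleson measure.
We extend this theorem to a class containing all pseudoconvex domains of finite
type in $\C^2$ and all convex domains of finite type in $\C^n$. The Carleson
condition turns out to be necessary for all parameters, and we find the exact
range in which it is sufficient; this range depends on the geometry of the
boundary. Conversely, if the characterization holds on a smoothly bounded
pseudoconvex domain whose boundary distance is essentially constant on
Kobayashi balls, then the domain has finite type. In particular, it holds on a
smoothly bounded convex domain if and only if the domain has finite type.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\Subset\C^n$ be a pseudoconvex domain with $C^\infty$ boundary, $\nu$ the
Lebesgue measure and $\delta$ the distance from $\partial D$. For $p>0$ and
$\alpha>-1$, the weighted Bergman space $A^p_\alpha$ consists of the holomorphic
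functions in $L^p(\delta^\alpha\nu)$, with (quasi-)norm $\|\cdot\|_{p,\alpha}$.
A measure $\mu$ is a Carleson measure for this space when $A^p_\alpha$ embeds
into some $L^q(\mu)$. On strongly pseudoconvex domains such embeddings are
governed by the mass that $\mu$ gives to the Kobayashi balls $B_D(z,r)$, of
center $z$ and radius $\frac12\log\frac{1+r}{1-r}$; see \cite{ARS,HLZ}. Following
\cite{AR,AMR}, put $\hat\mu_{r,\theta}(z)=\mu(B_D(z,r))/\nu(B_D(z,r))^\theta$ and
\[
\|\mu\|_{\lambda,\gamma}=
\begin{cases}
\|\hat\mu_{r,\lambda}\,\delta^{-\lambda\gamma}\|_{L^\infty}&\text{if }\lambda\ge1,\\
\|\hat\mu_{r,1}\,\delta^{-\lambda\gamma}\|_{L^{1/(1-\lambda)}}&\text{if }\lambda<1.
\end{cases}
\]
A finite positive Borel measure is \emph{$(\lambda,\gamma)$-skew Carleson} if this
number is finite. Such a measure is \emph{vanishing} if $\lambda<1$, or if
$\lambda\ge 1$ and $\hat\mu_{r,\lambda}\delta^{-\lambda\gamma}\to0$ at $\partial D$.

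Skew Carleson measures also describe the mapping properties of Toeplitz
operators. For $\beta>-1$ let $K_\beta$ be the reproducing kernel of $A^2_\beta$,
let $K=K_0$, and set
\[
T^\beta_\mu f(z)=\int_DK_\beta(z,w)f(w)\,d\mu(w).
\]
Given $0<p_1,p_2<\infty$ and $\alpha_1,\alpha_2>-1$, we always write
\[
\lambda=1+\frac1{p_1}-\frac1{p_2},\qquad
\lambda\gamma=\beta+\frac{\alpha_1}{p_1}-\frac{\alpha_2}{p_2}.
\]
Only the product $\lambda\gamma$ enters the definitions, and we give it this value
also when $\lambda=0$. Our starting point is the following theorem, which was
proved for the ball by Pau and Zhao \cite{PZ}.

\begin{theorem}[Abate--Mongodi--Raissy \cite{AMR}]\label{AMR}
Let $D$ be strongly pseudoconvex, and assume that
\begin{equation}\label{old}
n+1+\beta>n\max\Bigl\{1,\frac1{p_j}\Bigr\}+\frac{1+\alpha_j}{p_j}\qquad(j=1,2).
\end{equation}
Then $T^\beta_\mu\colon A^{p_1}_{\alpha_1}\to A^{p_2}_{\alpha_2}$ is bounded if and
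only if $\mu$ is $(\lambda,\gamma)$-skew Carleson, and
$\|T^\beta_\mu\|\approx\|\mu\|_{\lambda,\gamma}$.
\end{theorem}

In the disc, some cases outside \eqref{old} are treated in \cite{WW}, and regular
weights in \cite{DLW}. On weakly pseudoconvex domains the results known to us are
more limited. Khanh, Liu and Thuc \cite{KLT} and Khanh and Tien \cite{KT} study
$L^p$--$L^q$ bounds for function symbols, with the unweighted kernel and
$1<p\le q$. Li, Liu and Wang \cite{LLW} describe Carleson measures on convex
domains of finite type. Chen, Ouyang and Tang \cite{COT} treat measure symbols on
all domains of bounded intrinsic geometry, for the space $A^2_0$. We address two
questions: on which domains, and for which parameters, is Theorem~\ref{AMR} true?

We work on \emph{admissible} domains (Definition~\ref{adm}). They include the
strongly pseudoconvex domains, the pseudoconvex domains of finite type in $\C^2$
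and the convex domains of finite type in $\C^n$. Their boundary carries a
nonisotropic quasi-distance $\varrho$. Let $S(\xi,t)$ be the surface measure of the
$\varrho$-ball of center $\xi$ and radius $t$. For $0<s\le\infty$ we define
$n_s(D)$ as the supremum of the numbers $c$ for which
\begin{equation}\label{dim}
\biggl(\frac1{S(\xi,T)}\int_{\varrho(\xi,\xi')<T}
\Bigl(\frac{S(\xi',t)}{S(\xi,T)}\Bigr)^s d\xi'\biggr)^{1/s}\le C_c\Bigl(\frac tT\Bigr)^c
\end{equation}
for all $\xi\in\partial D$ and $0<t\le T\le1$. When $s=\infty$ the mean is replaced
by a supremum. One has $1\le n_s(D)\le n$, and $n_s(D)=n$ if $D$ is strongly
pseudoconvex. Our main result is the following.

\begin{theorem}\label{main}
Let $D\Subset\C^n$ be admissible, $0<p_1,p_2<\infty$ and
$\alpha_1,\alpha_2,\beta>-1$. For a finite positive Borel measure $\mu$ on $D$
consider the statements
\begin{itemize}
\item[(i)] $T^\beta_\mu\colon A^{p_1}_{\alpha_1}\to A^{p_2}_{\alpha_2}$ is bounded;
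\item[(ii)] $\mu$ is a $(\lambda,\gamma)$-skew Carleson measure.
\end{itemize}
Then \textup{(i)} always implies \textup{(ii)}, with
$\|\mu\|_{\lambda,\gamma}\le C\|T^\beta_\mu\|$. Put $\bar p=\max\{1,p_1\}$. Then
\textup{(ii)} implies \textup{(i)} for every $\mu$ if and only if
\begin{equation}\label{new}
\beta+1-\frac{1+\alpha_2}{p_2}>
\begin{cases}
n\bigl(\frac1{p_2}-1\bigr)&\text{if }p_2\le1,\\[2pt]
0&\text{if }1<p_2\le p_1,\\[2pt]
-n_s(D)\bigl(\frac1{\bar p}-\frac1{p_2}\bigr)&\text{if }p_2>\bar p,
\end{cases}
\end{equation}
where $s=\frac{p_2-\bar p}{p_2(\bar p-1)}\in(0,\infty]$ in the last line. When
\eqref{new} holds, $\|T^\beta_\mu\|\approx\|\mu\|_{\lambda,\gamma}$.
\end{theorem}

The case $j=2$ of \eqref{old} implies \eqref{new}. So Theorem~\ref{AMR} holds
unchanged on all admissible domains, whatever their type. The last line of
\eqref{new} does detect weak pseudoconvexity. For the ellipsoid
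$\{|z_1|^2+|z_2|^m<1\}\subset\C^2$, with $m$ even, it reads
\begin{equation}\label{egg}
\beta+1-\frac{1+\alpha_2}{p_2}>-\Bigl(\frac1{\bar p}-\frac1{p_2}\Bigr)
-\min\Bigl\{\frac1{\bar p}-\frac1{p_2},\ \frac2m\Bigl(1-\frac1{p_2}\Bigr)\Bigr\};
\end{equation}
see Remark~\ref{eggrem}. Our second result says that the finite type hypothesis is
forced by the conclusion.

\begin{theorem}\label{conv}
Let $D\Subset\C^n$ be a smoothly bounded pseudoconvex domain. Assume that for
every $r\in(0,1)$:
\begin{itemize}
\item[(H1)] $\delta(z)\approx\delta(a)$ for all $a\in D$ and $z\in B_D(a,r)$;
\item[(H2)] whenever \eqref{old} holds,
$\|T^\beta_\mu\|\approx\|\mu\|_{\lambda,\gamma}$ uniformly over all point masses $\mu$.
\end{itemize}
Then $D$ has finite D'Angelo type.
\end{theorem}

Condition (H1) is the analogue of \cite[Lemma~2.1]{AMR}. It holds on admissible
domains (Lemma~\ref{kob}). It also holds on every convex domain, where comparison
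with supporting half-spaces bounds the Kobayashi distance of $z$ and $a$ from below
by $\frac12|\log(\delta(z)/\delta(a))|$. Theorems~\ref{main} and~\ref{conv}
therefore give:

\begin{corollary}
The conclusion of Theorem~\ref{AMR} holds, for all $r$, on a smoothly bounded
convex domain in $\C^n$ if and only if the domain has finite type. It holds
together with \textup{(H1)} on a smoothly bounded pseudoconvex domain in $\C^2$ if
and only if the domain has finite type.
\end{corollary}

In $\C^3$ finite type alone is not enough (Example~\ref{ex}). We do not determine
all the domains in dimension at least three on which Theorem~\ref{AMR} holds, nor
do we characterize boundedness when \eqref{new} fails.

The proof of Theorem~\ref{main} needs a pointwise bound for $K_\beta$. On strongly
pseudoconvex domains it comes from the expansion of Engli\v s \cite{En}. On domains
of finite type, weighted kernels were estimated by Bonami and Grellier \cite{BG}
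for integer exponents in $\C^2$, and by Charpentier, Dupain and Mounkaila
\cite{CDM} for nonnegative rational powers of special defining functions. We deduce
the bound for all real $\beta>-1$ from the unweighted one. To do so we use
fractional differentiation to build an approximate reproducing kernel, in the
spirit of Kerzman--Stein \cite{KS} and Ligocka \cite{Li}. We also borrow Bell's
integration by parts \cite{Be}, Luecking's use of random signs \cite{Lu} (as in
\cite{PZ,AMR}), and dyadic tents as in \cite{HWW}.

Section~2 fixes the geometric setting, and Section~3 contains the kernel estimate.
Theorem~\ref{main} is proved in Section~4, its version for compact operators in
Section~5, and Theorem~\ref{conv} in Section~6.

\section{Preliminary results}

We use the following notation:
\begin{itemize}
\item $A\preceq B$ means $A\le CB$, with $C$ independent of the points, cubes,
functions and measures involved; $A\approx B$ means $A\preceq B\preceq A$;
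\item $A^\infty$ is the space of holomorphic functions in $C^\infty(\overline D)$;
\item $\pi(z)\in\partial D$ is a point nearest to $z$, chosen in a Borel way, and
$|Q|$ is the surface measure of $Q\subset\partial D$;
\item $\nabla^j$ collects the real partial derivatives of order $j$;
\item $\Delta$ is the unit disc, and $[a]$ is the unit point mass at $a$.
\end{itemize}

\begin{definition}\label{adm}
A smoothly bounded pseudoconvex domain $D\Subset\C^n$ of finite type is
\emph{admissible} if there is a Borel quasi-distance $\varrho$ on $\partial D$ such
that, setting
\[
d(z,w)=\delta(z)+\delta(w)+\varrho(\pi z,\pi w),\qquad
V(z,w)=d(z,w)\,S\bigl(\pi z,d(z,w)\bigr)
\]
and $V(z)=V(z,z)$, the following hold.
\begin{itemize}
\item[(A1)] $|\xi-\xi'|^m\preceq\varrho(\xi,\xi')\preceq|\xi-\xi'|$ for some
$m\ge2$, and $T/t\preceq S(\xi,T)/S(\xi,t)\preceq(T/t)^n$ for $0<t\le T\le1$.
\item[(A2)] $K(z,z)\approx1/V(z)$, and
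$|\nabla^j_zK(z,w)|\preceq d(z,w)^{-j}/V(z,w)$ for each $j\ge0$.
\item[(A3)] For each $r\in(0,1)$, every plurisubharmonic $u\ge0$ satisfies
$u(z)\preceq V(z)^{-1}\int_{B_D(z,r)}u\,d\nu$.
\end{itemize}
\end{definition}

\begin{remark}
For the three classes named in the introduction, (A1)--(A3) restate results of
\cite{Fe,Ca2,NRSW,M1,M2,M3}; see also \cite{NPT} for the choice of coordinates in
the convex case, and \cite{HWW} for a summary. These works attach to $z$ near
$\partial D$ and to small $t$ a polydisc $P(z,t)$, in uniformly controlled
holomorphic coordinates centered at $z$. Its radii satisfy $\tau_1=t$ and
$t^{1/2}\preceq\tau_j\preceq t^{1/m}$ for $j\ge2$, and a defining function varies by
$O(t)$ on it.

The polydiscs are doubling and engulfing, so
$\inf\{t:\xi'\in P(\xi,t)\}$ is locally comparable to a quasi-distance $\varrho$.
One has $S(\xi,t)\approx t\prod_{j\ge2}\tau_j^2$, and from scale $t$ to scale
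$T\ge t$ the complex tangential radii grow by a factor between $c$ and
$C(T/t)^{1/2}$. This is (A1). A derivative of $K$ of multi-order $\iota$ is bounded
by $\prod_j\tau_j^{-2-\iota_j}$, computed at the scale $d(z,w)$, and for $\iota=0$
the bound is two-sided on the diagonal. As $\tau_j\succeq d(z,w)$, this gives (A2).
Finally a small multiple of $P(z,\delta(z))$ lies in $D$, so a smaller one lies in
$B_D(z,r)$, which gives (A3).
\end{remark}

Until the end of Section~5, $D$ is admissible. The function $d$ satisfies a
quasi-triangle inequality, and (A1) gives
\[
|z-w|^m\preceq d(z,w)\preceq|z-w|+\delta(z),\qquad V(z,w)\approx V(w,z),\qquad
d^{n+1}\preceq V\preceq d^2.
\]
Integrating along the normals we get, for $\alpha>-1$,
\begin{equation}\label{shell}
\int_{t/2<d(z,w)\le t}\frac{\delta(w)^\alpha}{V(z,w)}\,d\nu(w)\preceq t^\alpha .
\end{equation}
Set $g_a=K(\cdot,a)/K(a,a)\in A^\infty$. By (A1) and (A2),
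\begin{equation}\label{ga}
|\nabla^jg_a(z)|\preceq d(z,a)^{-j}\bigl(\delta(a)/d(z,a)\bigr)^2.
\end{equation}

\begin{lemma}\label{kob}
There is $r_1\in(0,1)$ such that $|g_a|\ge1/2$ on $B_D(a,r_1)$. For each
$r\in(0,1)$ and $z\in B_D(a,r)$ we have $d(z,a)\approx\delta(z)\approx\delta(a)$ and
$\nu(B_D(a,r))\approx V(a)\approx V(z)$.
\end{lemma}

\begin{proof}
The $g_a$ are uniformly bounded and $g_a(a)=1$, so the Schwarz lemma gives $r_1$. On
$B_D(a,r_1)$, \eqref{ga} forces $d(z,a)\preceq\delta(a)$, and by symmetry
$d(z,a)\preceq\delta(z)$. The Kobayashi distance is inner, so we reach any $r$ in a
bounded number of such steps. The upper bound for the volume follows from
\eqref{shell}, and the lower bound from (A3) with $u=1$.
\end{proof}

We fix a system of dyadic cubes on $\partial D$; see \cite{Chr,HK}. This is a nested
sequence of Borel partitions, the one of generation $0$ being $\{\partial D\}$. A
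cube $Q$ of generation $j$ has size $\ell_Q=\ell_0\vartheta^j$, with $\ell_0$ and
$\vartheta$ small, and it lies between two $\varrho$-balls of radii $\approx\ell_Q$.
Cubes of different generations count as distinct. We write $R\le Q$ if $R$ descends
from $Q$ or equals it, and $\Q_j(Q)$ for the descendants lying $j$ generations
below $Q$. The cells
\[
W_Q=\{z:\pi z\in Q,\ \vartheta\ell_Q<\delta(z)\le\ell_Q\}\quad(j\ge1),\qquad
W_{\partial D}=\{\delta>\vartheta\ell_0\}
\]
form a partition of $D$. Put $\widehat Q=\bigcup_{R\le Q}W_R$ and $V_Q=\ell_Q|Q|$.
On $W_Q$ we have $\delta\approx\ell_Q$ and $V\approx V_Q\approx\nu(W_Q)$. We choose
points $a_Q\in W_Q$; no constant will depend on this choice.

By Lemma~\ref{kob} and a comparison of volumes, for fixed $r$ each ball $B_D(z,r)$
meets boundedly many cells, and each cell is covered by boundedly many such balls
centered in it. With (A3) this yields
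\begin{equation}\label{samp}
\sum_Q\ell_Q^\alpha V_Q\sup_{W_Q}|f|^p\preceq\|f\|^p_{p,\alpha}
\end{equation}
for holomorphic $f$. It also yields, for every $r$,
\begin{equation}\label{disc}
\|\mu\|_{\lambda,\gamma}\approx\|\{\mu_Q\}\|_{\ell^\kappa},\qquad\text{where}\quad
\mu_Q=\frac{\mu(W_Q)}{\ell_Q^{\lambda\gamma}V_Q^\lambda},\quad
\frac1\kappa=\max\{1-\lambda,0\}.
\end{equation}
Indeed, $\mu(B_D(z,r))$ is at most the total mass of boundedly many neighboring
cells. Conversely, $\mu(B_D(z,r))\succeq\mu(W_Q)$ for all $z$ in a suitable ball
$B_D(a,r/2)$ with $a\in W_Q$. In the same way, for $\lambda\ge1$ the measure is
vanishing exactly when $\mu_Q\to0$ as $\ell_Q\to0$.

Put $\phi_Q(z)=\ell_Q/d(z,a_Q)\preceq1$ and
$\Theta(z,w)=\delta(z)\delta(w)/d(z,w)^2\le1$.

\begin{lemma}\label{sums}
Let $p>0$, $\alpha>-1$ and $b,c\in\mathbb R$, and put $y_Q=\ell_Q^b|Q|^c$. For $N$
large enough,
\begin{itemize}
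\item[(a)] $\bigl\|\sum_Qx_Q\phi_Q^N\bigr\|_{L^p(\delta^\alpha\nu)}^p
\preceq\sum_Q|x_Q|^p\ell_Q^\alpha V_Q$;
\item[(b)] the matrix $\Theta(a_Q,a_R)^Ny_R/y_Q$ has bounded row and column sums, and
is bounded on $\ell^p$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A1), at most $C(t/\ell)^n$ cubes of size $\ell$ satisfy $d(z,a_Q)\le t$. Hence
$\sum_{\ell_Q=\ell}\phi_Q(z)^N\preceq\min\{1,(\ell/\delta(z))^{N-n}\}$ for $N>n$, and so
\begin{equation}\label{count}
\sum_Q\ell_Q^{-\varepsilon}\phi_Q(z)^N\preceq\delta(z)^{-\varepsilon}
\qquad(0<\varepsilon\le1,\ N>n+1).
\end{equation}
By \eqref{shell}, $\int\phi_Q^N\delta^\alpha d\nu\preceq\ell_Q^\alpha V_Q$ for
$N>n+1+\alpha$. This proves (a) for $p\le1$. For $p>1$, H\"older's inequality and
\eqref{count} give
\[
\Bigl|\sum x_Q\phi_Q^N\Bigr|^p\preceq\delta^{-\varepsilon(p-1)}
\sum|x_Q|^p\ell_Q^{\varepsilon(p-1)}\phi_Q^N ,
\]
and we integrate, with $\varepsilon$ so small that $\alpha-\varepsilon(p-1)>-1$.

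For (b), (A1) gives $y_R/y_Q\preceq\Theta(a_Q,a_R)^{-M}$ with $M=M(b,c)$. Moreover
$\Theta(z,a_R)^N\preceq\phi_R(z)^N\delta(z)/\ell_R$, so
$\sum_R\Theta(z,a_R)^N\preceq1$ for $N>n+1$ by \eqref{count}. We conclude by Schur's
test if $p\ge1$, and by subadditivity of $t^p$ if $p<1$.
\end{proof}

Let $u>-1$, and let $\psi\in C^1(D)$ satisfy $\psi=O(\delta^{u+1})$ and
$\nabla\psi=O(\delta^u)$. Then
\begin{equation}\label{stokes}
\int_Df\,\overline{\partial\psi/\partial z_j}\,d\nu=0\qquad(f\in A^1_u).
\end{equation}
To see this, cut off $\psi$ at distance $t$ from the boundary and integrate by
parts; the error is $O(\int_{\delta<2t}|f|\delta^ud\nu)$. The next lemma is a
weighted form of Bell's lemma \cite{Be}.

\begin{lemma}\label{bell}
Let $u>-1$, and let $F\in C^k(D)$ have bounded derivatives up to order $k$. There is
a function $\widetilde F$ with
$|\widetilde F|\preceq\delta^{u+k}\sum_{j\le k}|\nabla^jF|$ such that
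$\int f\overline F\delta^ud\nu=\int f\overline{\widetilde F}\,d\nu$ for all $f\in A^1_u$.
\end{lemma}

\begin{proof}
Using a fixed cutoff, we may assume that $F$ is supported in a collar where $\delta$
is smooth. Let $L\psi=4\sum_j\partial_{z_j}(\psi\,\partial_{\bar z_j}\delta)$. Then
$L(\delta^{u+1}F)=(u+1)\delta^uF+\delta^{u+1}LF$. By \eqref{stokes} we may replace
$\delta^uF$ with $-\delta^{u+1}LF/(u+1)$. We do this $k$ times.
\end{proof}

Finally we fix local coordinates. Given $\xi\in\partial D$, take unitary affine
coordinates $(w',\zeta)$ centered at $\xi$, with $\zeta=x+iy$, such that the inner
unit normal $e$ at $\xi$ is the positive $x$-direction. Let
$Z=\{|w'|^2+y^2<r_0^2,\ |x|<r_0\}$. Here $r_0$ is independent of $\xi$, and so small
that $\delta$ is smooth with $\partial_x\delta\ge1/2$ on $\overline D\cap Z$, and that
$D\cap Z$ is the region above a graph contained in $\{|x|<r_0/8\}$. Let $\chi$ be a
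fixed cutoff function, supported in $\frac12Z$ and equal to $1$ on $\frac14Z$. If
$t\ge0$ and $w,w+te\in D\cap Z$, then $\delta(w+te)\approx\delta(w)+t$. Hence, for
every $a\in D$,
\begin{equation}\label{ray}
d(w+te,a)\approx d(w,a)+t,\qquad V(w+te,a)\succeq\Bigl(1+\frac t{d(w,a)}\Bigr)^2V(w,a).
\end{equation}

We shall quote two more facts. Since $D$ has finite type, the canonical solution
operator for $\bar\partial$ is continuous in the topology of $C^\infty(\overline D)$;
this is a standard consequence of Catlin's subelliptic estimate \cite{Ca1}. For
$\beta>0$, the space $A^2_0$ is dense in $A^2_\beta$; this is a case of B.-Y.~Chen's
density theorem for $C^2$ pseudoconvex domains \cite{Ch}.

\section{Weighted Bergman kernels on admissible domains}

Fix $\beta>-1$ and put $\Phi(z,w)=d(z,w)^{-\beta}/V(z,w)$.

\begin{theorem}\label{kernel}
If $D$ is admissible, then $|K_\beta(z,w)|\preceq\Phi(z,w)$ on $D\times D$.
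\end{theorem}

Let $\varepsilon=1/m$, fix an integer $k>n+2+|\beta|$, and set
\[
\E(a,w)=\frac{d(a,w)^\varepsilon}{V(a,w)}\Bigl(\frac{\delta(w)}{d(a,w)}\Bigr)^k .
\]

\begin{lemma}\label{param}
If $\delta(a)<r_0/8$, there are $H_a\in A^\infty$ and a function $E_a$, with
$|H_a|\preceq\Phi(a,\cdot)$ and $|E_a|\preceq\E(a,\cdot)$, such that
\begin{equation}\label{rep}
f(a)=\int_Df\,\overline{H_a}\,\delta^\beta d\nu+\int_Df\,\overline{E_a}\,d\nu
\qquad(f\in A^2_\beta).
\end{equation}
\end{lemma}

\begin{proof}
We use the coordinates at $\xi=\pi a$ and write $d=d(w,a)$, $V=V(w,a)$. All
constants are independent of $a$. Say that $F$ has \emph{order} $s$ if
$|\nabla^jF|\preceq d^{s-j}/V$ for each $j$, and that $F$ is \emph{tame} if
$|\nabla^jF|\preceq1$ for each $j$. Since $V\preceq d^2$, tame functions have every
order $s\le2$.

Let $\beta_0=\min\{\beta,0\}$. We write $F\equiv F'$ if there is $E$ with
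$|E|\preceq\E(a,\cdot)$ and $\int f\,\overline{(F-F')}\,d\nu=\int f\overline E\,d\nu$
for all $f\in A^2_{\beta_0}$. Lemma~\ref{bell}, with $k+1$ in place of $k$, gives the
rule
\begin{equation}\label{rule}
\delta^uF\equiv0\quad\text{if }u\ge\beta_0\text{ and }
|\nabla^jF|\preceq d^{\varepsilon-u-j}/V\text{ for }j\le k+1 .
\end{equation}
In particular the rule applies to every tame $F$.

\smallskip\emph{Step 1: fractional derivatives.}
For $F\in C^\infty(\overline D)$ supported in $\frac12\overline Z$ and $u>0$, define on
$D\cap Z$
\[
I^uF(w)=\frac1{\Gamma(u)}\int_0^\infty t^{u-1}F(w+te)\,dt ,
\]
where the integrand is set to zero once the ray has left $Z$. This function is again
supported in $\frac12\overline Z$, and we extend it by zero. For $u\le0$ put
$I^u=I^{u+j}(-\partial_x)^j$ with $j>-u$. These are the Weyl fractional integrals
along the rays. They satisfy $I^uI^v=I^{u+v}$, commute with partial derivatives and
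preserve tameness. By \eqref{ray}, $I^u$ maps order $s$ to order $s+u$ when $s+u<2$,
because for $u>0$
\[
\int_0^\infty t^{u-1}(d+t)^{s-j}(1+t/d)^{-2}\,dt\preceq d^{s+u-j}.
\]

Let $G=\chi K(\cdot,a)$, and $G_u=I^{-u}G$ for $u>-1$. By (A2), $G_u$ has order $-u$.
The functions $K(\cdot,a)-G$ and $\bar\partial G$ are tame, hence so is
$\bar\partial G_u$. Write $\partial_\zeta(2\delta)=1+\eta$. Since $\eta(\xi)=0$, we have
$|\eta|\preceq|w-\xi|\preceq d^\varepsilon$, so multiplication by $\eta$ raises orders
by $\varepsilon$. Put
\[
F_u=\frac{(2\delta)^u}{\Gamma(u+1)}\,G_u .
\]

\emph{Step 2: $F_u\equiv F_{u+1}$ for $u\ge\beta$.}
Since $\partial_\zeta=\partial_x-\partial_{\bar\zeta}$ and $\partial_xG_u=-G_{u+1}$,
\[
\partial_\zeta\Bigl[\frac{(2\delta)^{u+1}}{\Gamma(u+2)}G_u\Bigr]
=F_u-F_{u+1}+\eta F_u-\frac{(2\delta)^{u+1}}{\Gamma(u+2)}\partial_{\bar\zeta}G_u .
\]
The left side is $\equiv0$ by \eqref{stokes}, and the last two terms are $\equiv0$ by
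\eqref{rule}.

\smallskip\emph{Step 3: $F_u\equiv G$ for $u\ge k+2$.} Define
\begin{align*}
U(w)&=\frac1{\Gamma(u+1)}\int_0^\infty\bigl[(2\delta(w)+t)^u-t^u\bigr]G_u(w+te)\,dt,\\
J(w)&=\frac1{\Gamma(u)}\int_0^\infty(2\delta(w)+t)^{u-1}G_u(w+te)\,dt .
\end{align*}
Then $U\in C^1(\overline D)$ vanishes on $\partial D$, so $\partial_\zeta U\equiv0$. When
$\partial_\zeta$ falls on $\delta$ we get $(1+\eta)J$. When it falls on $G_u$ we write it
as $\partial_x-\partial_{\bar\zeta}$. As $I^uG_u=G$, an integration by parts in $t$
shows that the contribution of $\partial_x$ is $-F_u-J+G$. The contribution $Y$ of
$-\partial_{\bar\zeta}$ is bounded in $C^{k+1}$, since $\partial_{\bar\zeta}G_u$ is tame.
Thus
\[
\partial_\zeta U=G-F_u+\eta J+Y .
\]
For $i\le k+1$ we have $|\nabla^i(2\delta+t)^{u-1}|\preceq(d+t)^{u-1-i}$. So \eqref{ray}
gives, for $j\le k+1$,
\[
|\nabla^jJ|\preceq\frac1V\int_0^\infty(d+t)^{-1-j}(1+t/d)^{-2}dt\preceq\frac{d^{-j}}V .
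\]
By \eqref{rule}, $\eta J\equiv0$ and $Y\equiv0$.

\smallskip\emph{Step 4.} We have shown that $K(\cdot,a)\equiv G\equiv F_\beta$. Choose a
tame $v$ with $\bar\partial v=\bar\partial G_\beta$, and put
$H_a=2^\beta(G_\beta-v)/\Gamma(\beta+1)$. This function is holomorphic and has order
$-\beta$, and $K(\cdot,a)\equiv\delta^\beta H_a$ by \eqref{rule}. This is \eqref{rep} for
$f\in A^2_{\beta_0}$. For fixed $a$, all three terms of \eqref{rep} are continuous on
$A^2_\beta$, so the identity extends by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
Applying \eqref{rep} to $f=K_\beta(\cdot,z)$ we get
\begin{equation}\label{ineq}
|f(a)|\preceq\Phi(a,z)+\int_D\E(a,w)|f(w)|\,d\nu(w)\qquad(\delta(a)<r_0/8).
\end{equation}

First let $z$ range in a compact set $L\subset D$. Then $\Phi(\cdot,z)\preceq1$, and
$|f|\preceq\delta^{-(n+1+\beta)/2}$ by \eqref{samp}. By \eqref{shell}, for $0\le t\le k$,
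\[
\int_D\E(a,w)\delta(w)^{-t}d\nu(w)\preceq\delta(a)^{-\max\{t-\varepsilon/2,\,0\}} .
\]
Finitely many applications of \eqref{ineq} give $|f|\preceq1$. So $K_\beta$ is bounded on
$D\times L$, and by symmetry on $L\times D$.

Now let $z$ be arbitrary. As $\Phi\succeq1$, the number $M=\sup_a|f(a)|/\Phi(a,z)$ is
finite. Define $\E'$ like $\E$, with $\varepsilon/2$ and $k-1$ in place of $\varepsilon$
and $k$. Then $\E(a,w)\le\delta(w)^{\varepsilon/2}\E'(a,w)$. We claim that
\begin{equation}\label{comp}
\int_D\E'(a,w)\Phi(w,z)\,d\nu(w)\preceq\Phi(a,z).
\end{equation}
Let $T=d(a,z)$ and let $c>0$ be small. Where $d(w,z)\ge cT$ we have
$\Phi(w,z)\preceq\Phi(a,z)$, and $\int\E'(a,w)d\nu(w)\preceq1$ by \eqref{shell}. Where
$d(w,z)<cT$ we have $\E'(a,w)\preceq(\delta(w)/T)^{k-1}/V(a,z)$, and the integral of
$\delta(w)^{k-1}\Phi(w,z)$ over this set is $\preceq T^{k-1-\beta}$. This proves
\eqref{comp}.

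Given $0<t<r_0/8$, split the integral in \eqref{ineq} at $\delta(w)=t$. On
$\{\delta\ge t\}$ we know that $|f|\le C_t$, independently of $z$. Hence
$M\le C'_t+Ct^{\varepsilon/2}M$, and for small $t$ this gives $M\preceq1$.
\end{proof}

\section{Bounded Toeplitz operators and skew Carleson measures}

By Theorem~\ref{kernel}, $T^\beta_\mu f$ is a well-defined holomorphic function whenever
$f\in L^1(\mu)$. Whenever we assume (i), we only use the inequality
$\|T^\beta_\mu f\|_{p_2,\alpha_2}\le\|T^\beta_\mu\|\|f\|_{p_1,\alpha_1}$ for $f\in A^\infty$.
When we prove (i), we show that $A^{p_1}_{\alpha_1}\subset L^1(\mu)$ and obtain the
inequality on the whole space.

Let $q=\min\{p_1,p_2\}$, so that $1/q=1/\kappa+1/p_1$. Let $q'$ be the conjugate
exponent, with $q'=\infty$ if $q\le1$. Denote by $\sigma$ the left side of \eqref{new},
and put
\[
v_Q=(\ell_Q^{\alpha_1}V_Q)^{1/p_1},\qquad
\omega_Q=\ell_Q^\beta V_Q(\ell_Q^{\alpha_2}V_Q)^{-1/p_2}=\ell_Q^\sigma|Q|^{1-1/p_2}.
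\]
Then $\mu(W_Q)=\mu_Qv_Q\omega_Q$. We need three lemmas.

\begin{lemma}\label{tree}
Condition \eqref{new} holds if and only if there is $\varepsilon>0$ such that, for all
$Q$ and $j\ge0$,
\begin{equation}\label{decay}
\bigl\|\{\omega_R/\omega_Q\}_{R\in\Q_j(Q)}\bigr\|_{\ell^{q'}}\preceq\vartheta^{j\varepsilon}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\omega_R/\omega_Q=\vartheta^{j\sigma}(|R|/|Q|)^{1-1/p_2}$.

If $p_2\le1$, then $q'=\infty$, and $|R|/|Q|\succeq\vartheta^{jn}$ by (A1). This bound is
attained, up to a constant, with $Q=\partial D$. Indeed, let $\xi\in\partial D$ be
farthest from the origin. Comparison with the circumscribed ball gives
$K(z,z)\succeq\delta(z)^{-n-1}$ along the normal at $\xi$, so $S(\xi,t)\preceq t^n$ by
(A2). Thus \eqref{decay} means $\sigma>n(1/p_2-1)$.

If $1<p_2\le p_1$, then $q=p_2$, and the norm in \eqref{decay} equals $\vartheta^{j\sigma}$.

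If $p_2>\bar p$, the norm equals $\vartheta^{j\sigma}X^{1/\bar p-1/p_2}$, where
$X=\bigl(\sum_R(|R|/|Q|)^{1+s}\bigr)^{1/s}$, or $X=\max_R|R|/|Q|$ when $s=\infty$. By
doubling, the bound $X\preceq\vartheta^{jc}$ for all $Q$ and $j$ is equivalent to
\eqref{dim}. So \eqref{decay} is the last line of \eqref{new}.
\end{proof}

Fix a large integer $N$. A \emph{molecule at $Q$} is a function $h\in A^\infty$ with
\[
|\nabla^jh(z)|\preceq d(z,a_Q)^{-j}\phi_Q(z)^N\qquad(0\le j\le N).
\]
By \eqref{ga}, $f_b=g_b^N$ is a molecule at $Q$ for every $b\in W_Q$. By
Lemma~\ref{sums}(a), $\|f_b\|_{p_1,\alpha_1}\preceq v_Q$, and for finitely supported $x$
\begin{equation}\label{synth}
\Bigl\|\sum_Rx_Rf_{a_R}/v_R\Bigr\|_{p_1,\alpha_1}\preceq\|x\|_{\ell^{p_1}} .
\end{equation}

\begin{lemma}\label{pair}
Given a molecule $h_Q$ at each $Q$, there is a linear map
$\Lambda\colon A^{p_2}_{\alpha_2}\to\ell^{p_2}$ of norm $\preceq1$ with the following
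property. If $\mu$ is finite, $f\in A^\infty$ and
$T^\beta_\mu f\in A^{p_2}_{\alpha_2}$, then
\[
(\Lambda T^\beta_\mu f)_Q=\frac1{\omega_Q}\int_Df\,\overline{h_Q}\,d\mu .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{bell}, with $u=\beta$ and $k=N$, provides $\widetilde h_Q$ such that
$|\widetilde h_Q|\preceq\delta^\beta\Theta(\cdot,a_Q)^N$ and
\[
\int_DK_\beta(z,w)\overline{\widetilde h_Q(z)}\,d\nu(z)=\overline{h_Q(w)}.
\]
Put $(\Lambda F)_Q=\omega_Q^{-1}\int F\,\overline{\widetilde h_Q}\,d\nu$. The stated
identity follows from Fubini's theorem, which applies because
$|K_\beta(z,w)|\preceq\delta(z)^{-\beta-n-1}$ and $N\ge n+1$. Moreover
\[
|(\Lambda F)_Q|\preceq\sum_R\Theta(a_Q,a_R)^N\frac{\omega_R}{\omega_Q}\,
(\ell_R^{\alpha_2}V_R)^{1/p_2}\sup_{W_R}|F| ,
\]
and we conclude by Lemma~\ref{sums}(b) and \eqref{samp}.
\end{proof}

\begin{lemma}\label{peak}
For every $Q$ and $a\in\widehat Q$ there is a molecule $h$ at $Q$ with $h(a)=1$.
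Furthermore, setting $d\rho_Q(b)=\Theta(b,a_Q)^NV(b)^{-1}d\nu(b)$, we have
\begin{equation}\label{avg}
\int_D|f_b(a)|\,d\rho_Q(b)\succeq1\qquad(a\in\widehat Q).
\end{equation}
\end{lemma}

\begin{proof}
If $t=\ell_Q$ is larger than a fixed small constant, take $h=1$. Otherwise use the
coordinates at $\pi a$, and let $h_0(z)=\chi(z)f_{a+te}(z+te)$. Then $h_0(a)=1$, and by
\eqref{ga} and \eqref{ray} $h_0$ satisfies the estimates of a molecule at $Q$. Also
$\bar\partial h_0=O(t^{2N})$ in every $C^j$ norm. Subtracting the canonical solution $v$ of
$\bar\partial v=\bar\partial h_0$, which is $O(t^{2N})$ in $C^N$, and dividing by $1-v(a)$,
we obtain $h$.

Lemma~\ref{bell}, with $u=0$ and $k=N$, now gives
\[
1=h(a)=\int_DK(a,b)\widetilde h(b)\,d\nu(b)\preceq\int_D|g_b(a)|\,d\rho_Q(b).
\]
Since $\rho_Q(D)\preceq1$ by Lemma~\ref{sums}(b), H\"older's inequality yields \eqref{avg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
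There are three parts.

\smallskip\noindent\textbf{(i)$\Rightarrow$(ii).}
Choose $a_Q\in W_Q$ so that $\mu(B_D(a_Q,r_1))\succeq\mu(W_Q)$, and put
\[
M_{QR}=\frac1{\omega_Qv_R}\int_Df_{a_R}\overline{f_{a_Q}}\,d\mu .
\]
By Lemma~\ref{kob}, $M_{QQ}\succeq\mu_Q$. By \eqref{synth} and Lemma~\ref{pair}, for
finitely supported $x$ and any signs $\epsilon_R=\pm1$,
\[
\sum_Q\Bigl|\sum_R\epsilon_Rx_RM_{QR}\Bigr|^{p_2}
\preceq\|T^\beta_\mu\|^{p_2}\|x\|_{\ell^{p_1}}^{p_2}.
\]
We average over the signs. Since $\max\{|y+y'|,|y-y'|\}\ge|y'|$, the mean of the $Q$-th
term is at least $\frac12|x_QM_{QQ}|^{p_2}$. So $\{\mu_Q\}$ multiplies $\ell^{p_1}$ into
$\ell^{p_2}$ with norm $\preceq\|T^\beta_\mu\|$. That norm is $\|\{\mu_Q\}\|_{\ell^\kappa}$,
and (ii) follows from \eqref{disc}.

\smallskip\noindent\textbf{(ii)$\Rightarrow$(i), assuming \eqref{new}.}
Let $f\in A^{p_1}_{\alpha_1}$ and $c_R=\mu_Rv_R\sup_{W_R}|f|$. By \eqref{samp}, \eqref{disc}
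and H\"older's inequality,
$\|c\|_{\ell^q}\preceq\|\mu\|_{\lambda,\gamma}\|f\|_{p_1,\alpha_1}$. Put
\[
y^{(j)}_Q=\sum_{R\in\Q_j(Q)}c_R\frac{\omega_R}{\omega_Q},\qquad y=\sum_{j\ge0}y^{(j)} .
\]
For fixed $j$ the families $\Q_j(Q)$ are disjoint, so \eqref{decay} gives
$\|y^{(j)}\|_{\ell^q}\preceq\vartheta^{j\varepsilon}\|c\|_{\ell^q}$. Hence
$\|y\|_{\ell^{p_2}}\le\|y\|_{\ell^q}\preceq\|c\|_{\ell^q}$. By construction
$\int_{\widehat Q}|f|\,d\mu\le\omega_Qy_Q$; in particular $f\in L^1(\mu)$.

Given $z,w\in D$, there is $Q$ with $w\in\widehat Q$ and $\ell_Q\approx d(z,w)$. For this
cube $\phi_Q(z)\approx1$ and $\Phi(z,w)\approx\ell_Q^{-\beta}V_Q^{-1}$. Theorem~\ref{kernel}
therefore gives
\[
|T^\beta_\mu f(z)|\preceq\sum_Q\frac{\phi_Q(z)^N}{\ell_Q^\beta V_Q}\int_{\widehat Q}|f|\,d\mu
\le\sum_Q\frac{y_Q\,\phi_Q(z)^N}{(\ell_Q^{\alpha_2}V_Q)^{1/p_2}} .
\]
By Lemma~\ref{sums}(a),
$\|T^\beta_\mu f\|_{p_2,\alpha_2}\preceq\|y\|_{\ell^{p_2}}
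\preceq\|\mu\|_{\lambda,\gamma}\|f\|_{p_1,\alpha_1}$.

\smallskip\noindent\textbf{Necessity of \eqref{new}.}
Assume that (ii) implies (i) for all finite positive measures. Fix the points $a_Q$, and
consider from now on only measures carried by them. The complex measures of this kind
with $\mathcal M(\mu):=\|\,|\mu|\,\|_{\lambda,\gamma}+|\mu|(D)<\infty$ form a complete
quasi-normed space, spanned by its positive elements. For $f\in A^\infty$ and $z\in D$, the
number $T^\beta_\mu f(z)$ is continuous in the total variation of $\mu$. So the closed graph
theorem gives $\|T^\beta_\mu\|\preceq\mathcal M(\mu)$.

Let $\mu\ge0$, $f\in A^\infty$ and $b\in W_R$. Split $\mu$ into four parts according to the
quadrant containing $f\overline{f_b}$, and apply Lemma~\ref{pair} to each part. We get
$\int|f||f_b|\,d\mu\preceq\omega_R\mathcal M(\mu)\|f\|_{p_1,\alpha_1}$. Integrating this
against $d\rho_Q(b)$, and using \eqref{avg} and Lemma~\ref{sums}(b), we obtain
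\begin{equation}\label{tent}
\int_{\widehat Q}|f|\,d\mu\preceq\omega_Q\,\mathcal M(\mu)\|f\|_{p_1,\alpha_1}.
\end{equation}

Next we remove the total mass from $\mathcal M$. By \eqref{tent} for the cube $\partial D$,
$\int_D|f_b|\,d\mu\preceq v_R\mathcal M(\mu)$ for $b\in W_R$. Integrating against $\rho_Q$
again gives $\mu(\widehat Q)\preceq v_Q\mathcal M(\mu)$. Apply this to $\mu|_{\widehat Q}$.
Since $v_Q\to0$ as $\ell_Q\to0$, we find $\mu(\widehat Q)\le\|\mu\|_{\lambda,\gamma}$ for all
$Q$ in a fixed deep generation. These tents, together with finitely many cells, cover $D$.
Hence $\mathcal M(\mu)\preceq\|\mu\|_{\lambda,\gamma}$. It remains to deduce \eqref{decay}.

\textsl{Case 1: $q>1$.} Take finitely supported sequences $x,y\ge0$, and apply \eqref{tent} to
$\mu=\sum y_Rv_R\omega_R[a_R]$ and $f=\sum\epsilon_Rx_Rf_{a_R}/v_R$. The mean of $|f(a_R)|$ over
the signs is at least $x_R/v_R$, so
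\[
\sum_{R\le Q}x_Ry_R\omega_R\preceq\omega_Q\|x\|_{\ell^{p_1}}\|y\|_{\ell^\kappa}.
\]
Every element of the unit ball of $\ell^q$ is a product of elements of the unit balls of
$\ell^{p_1}$ and $\ell^\kappa$. Thus $\sum_{R\le Q}\omega_R^{q'}\le C\omega_Q^{q'}$ for all $Q$.
Let $s_j=\sum_{R\in\Q_j(Q)}(\omega_R/\omega_Q)^{q'}$. Summing the last inequality over the cubes
of $\Q_j(Q)$ gives $\sum_{i\ge j}s_i\le Cs_j$. Therefore $s_j\le C(1-1/C)^j$, which is
\eqref{decay}.

\textsl{Case 2: $q\le1$.} Take $\mu=[a_R]$ and $f=f_{a_R}$. Then
$\|T^\beta_\mu f\|_{p_2,\alpha_2}\preceq\|\mu\|_{\lambda,\gamma}v_R\approx1/\omega_R$. For each
$Q\ge R$, Lemma~\ref{peak} provides a molecule $h_Q$ with $h_Q(a_R)=1$. Lemma~\ref{pair} gives
\[
Y_R:=\sum_{Q\ge R}\omega_Q^{-p_2}\le C\omega_R^{-p_2}.
\]
So $Y_R$ decreases at least by the factor $1-1/C$ on passing from $R$ to its parent. For
$R\in\Q_j(Q)$ this yields $\omega_Q^{-p_2}\le Y_Q\le C(1-1/C)^j\omega_R^{-p_2}$, which is
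\eqref{decay}.

In both cases Lemma~\ref{tree} gives \eqref{new}.
\end{proof}

\begin{remark}\label{eggrem}
On the ellipsoid $\{|z_1|^2+|z_2|^m<1\}$, the radii of \cite{Ca2} give
$S(\xi,t)\approx t^2(|\xi_2|+t^{1/m})^{2-m}$. Put $\epsilon=t/T$. If $|\xi_2|$ is much larger than
$T^{1/m}$, the left side of \eqref{dim} is $\approx\epsilon^2$. Otherwise it is comparable to
\[
\epsilon^2\Bigl(\int_0^1(x+\epsilon^{1/m})^{(2-m)s}x\,dx\Bigr)^{1/s}.
\]
Hence $n_s(D)=\min\{2,\,1+\frac2m(1+\frac1s)\}$, also for $s=\infty$, and \eqref{egg} follows.
\end{remark}

\section{Compactness and vanishing skew Carleson measures}

\begin{theorem}
Let $D$, the parameters and $\mu$ be as in Theorem~\ref{main}. If
$T^\beta_\mu\colon A^{p_1}_{\alpha_1}\to A^{p_2}_{\alpha_2}$ is compact, then $\mu$ is a vanishing
$(\lambda,\gamma)$-skew Carleson measure. The converse holds whenever \eqref{new} does.
\end{theorem}

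\begin{proof}
Let $T^\beta_\mu$ be compact. For $\lambda<1$ the claim is contained in Theorem~\ref{main}. For
$\lambda\ge1$ we use the notation of the first part of its proof, with $h_Q=f_{a_Q}$. The sequences
$\Lambda T^\beta_\mu(f_{a_R}/v_R)=\{M_{QR}\}_Q$ form a relatively compact subset of $\ell^{p_2}$, so
their entries tend to zero uniformly in $R$. Hence $\mu_Q\preceq M_{QQ}\to0$.

Conversely, let $\mu$ be vanishing, and let $\mu^t$ be its restriction to $\{\delta\ge t\}$. By
\eqref{disc} and Theorem~\ref{main},
$\|T^\beta_\mu-T^\beta_{\mu^t}\|\preceq\|\mu-\mu^t\|_{\lambda,\gamma}\to0$ as $t\to0$. By
Theorem~\ref{kernel}, $\sup_D|T^\beta_{\mu^t}f|\le C_t\,\mu(D)\sup_{\{\delta\ge t\}}|f|$. So each
$T^\beta_{\mu^t}$ is compact by Montel's theorem, and hence so is $T^\beta_\mu$.
\end{proof}

\section{Necessity of the finite type condition}

We now drop admissibility. Let $k_D$ be the Kobayashi distance, and
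$\B(a,L)=\{z:k_D(z,a)\le L\}$. A \emph{disc at $x$} is a holomorphic map $\varphi\colon\Delta\to D$
with $\varphi(0)=x$. If $E_{p,\alpha}(a)$ denotes the norm of the evaluation at $a$ on $A^p_\alpha$,
then
\begin{equation}\label{point}
\|T^\beta_{[a]}\|=E_{p_1,\alpha_1}(a)\,\|K_\beta(\cdot,a)\|_{p_2,\alpha_2}.
\end{equation}
The first lemma turns (H1) and (H2) into peak functions that live on Kobayashi balls.

\begin{lemma}\label{bump}
Assume \textup{(H1)} and \textup{(H2)}. There is $L\ge1$ such that for every $a\in D$ there are a
holomorphic function $F_a$ on $D$ and a function $u_a$ on $Y_a=\{\delta\ge\delta(a)/2\}$ with these
properties:
\begin{itemize}
\item[(a)] $0\le u_a\preceq1$, $u_a(a)=\frac12$, and $u_a=0$ outside $\B(a,L)$;
\item[(b)] if $u_a(z)>0$, then $u_a\ge|F_a|-\frac12$ on $Y_a\cap\B(z,1)$, with equality at $z$;
\item[(c)] $|u_a(z)-u_a(z')|\preceq k_D(z,z')$ on $Y_a$.
\end{itemize}
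\end{lemma}

\begin{proof}
Let $N_r(a)$ be the essential supremum of $1/\nu(B_D(z,r))$ over $z\in B_D(a,r)$. By (H1), for
$\lambda\ge1$ we have $\|[a]\|_{\lambda,\gamma}\approx N_r(a)^\lambda\delta(a)^{-\lambda\gamma}$. Write
$N(a)=K(a,a)$. Using (H2) with $p_j=2$ and $\alpha_j=\beta$, we get $N_r\approx N$ for each $r$, and
$K_\beta(a,a)\approx N(a)\delta(a)^{-\beta}$. In particular $\nu(\B(a,c))\succeq1/N(a)$ for each
fixed $c>0$.

Take $\beta=n+2$ and $F_a=K_\beta(\cdot,a)/K_\beta(a,a)$. Condition \eqref{old} holds for
$(p_1,\alpha_1,p_2,\alpha_2)=(\frac12,0,2,\beta)$ and for $(\frac12,0,\frac12,0)$. By \eqref{point} and
(H2), these two choices give in turn
\[
E_{1/2,0}(a)\approx N(a)^2,\qquad\int_D|F_a|^{1/2}d\nu\approx\frac1{N(a)} .
\]
So $|F_a(z)|\preceq X^2$, where $X=N(z)/N(a)$. Exchanging the roles of $z$ and $a$ and using the
symmetry of $K_\beta$, we obtain
\[
|F_a(z)|\preceq\min\bigl\{X^2,\ X^{-1}(\delta(a)/\delta(z))^\beta\bigr\}.
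\]
Thus $|F_a|\preceq1$ wherever $\delta\succeq\delta(a)$. By (H1) and the Schwarz lemma,
$|F_a(z)-F_a(z')|\preceq k_D(z,z')$ for $z\in Y_a$ and $z'\in\B(z,1)$.

If $z\in Y_a$ and $|F_a(z)|>\frac12$, then $X\approx1$. Also $|F_a|>\frac14$ on a small ball $\B(z,c)$,
whose volume is $\succeq1/N(a)$. In view of the integral bound above, only boundedly many such points
can lie at mutual distances at least $1$. Hence there are $L$, independent of $a$, and $L_a\in[1,L]$ such
that $|F_a|\le\frac12$ on $Y_a\cap\{L_a\le k_D(\cdot,a)\le L_a+1\}$. Put
$u_a=\max\{|F_a|-\frac12,0\}$ on $Y_a\cap\B(a,L_a)$, and $u_a=0$ on the rest of $Y_a$. Then (a) and (b)
hold, and (c) follows from them and from the Lipschitz bound for $F_a$.
\end{proof}

We shall use the following observation twice. Let $H\ge0$ be a function and $R>0$. Suppose that every
disc $\varphi$ at a point $x$ with $k_D(x,x_0)<L'$ and $H(x)\le\frac14$ satisfies
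\begin{equation}\label{step}
H(\varphi(\zeta))\le(1+C|\zeta|)H(x),\qquad
|\varphi(\zeta)-x|\le C|\zeta|R\sqrt{H(x)}\qquad(|\zeta|\le\tfrac18).
\end{equation}
If $e^{CL'}H(x_0)\le\frac14$, then
\begin{equation}\label{chain}
|z-x_0|\le CL'e^{CL'}R\sqrt{H(x_0)}\qquad\text{whenever }k_D(z,x_0)<L'.
\end{equation}
Indeed, $z$ is joined to $x_0$ by a chain of discs of total length less than $L'$. After subdivision
its parameters satisfy $|\zeta_i|\le\frac18$ and $\sum|\zeta_i|<L'$, and we apply \eqref{step} along the
chain.

\begin{proof}[Proof of Theorem~\ref{conv}]
The set $\Sigma$ of boundary points of infinite type is compact, because finite type is an open
condition \cite{DA}. Suppose that it is not empty, and let $\xi\in\Sigma$ have maximal modulus.

\smallskip\emph{Step 1: for each $L'$, the Euclidean diameter of $\B(a,L')$ tends to $0$ as $a\to\xi$.}
The pluriharmonic function $h(z)=|\xi|^2-\Re\langle z,\xi\rangle$ satisfies $h\ge\frac12|z-\xi|^2$ on
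$\Sigma$. For holomorphic $\varphi\colon\Delta\to\Sigma$ and $|\zeta|\le\frac18$, Harnack's inequality and
the Schwarz lemma give
\[
|h(\varphi(\zeta))-h(\varphi(0))|\preceq|\zeta|\,|h(\varphi(0))|,\qquad
|\varphi(\zeta)-\varphi(0)|\preceq|\zeta|\,|h(\varphi(0))|^{1/2}.
\]
By (H1), any limit of discs whose centers tend to $\partial D$ lies in $\partial D$. Such a limit is
constant or lies in $\Sigma$, so it satisfies these inequalities. By Montel's theorem, for each
$\epsilon>0$ all discs at points close enough to $\partial D$ satisfy \eqref{step} with $H=|h|+\epsilon$,
$R=1$ and $C$ independent of $\epsilon$. The claim follows from (H1) and \eqref{chain}.

\smallskip\emph{Step 2: many scales with the same Euclidean size.}
Let $e$ and $Z$ be the normal vector and the cylinder at $\xi$ from Section~2, let $L$ be given by
Lemma~\ref{bump}, and put
\[
a_t=\xi+te,\qquad R(t)=\sup\{|z-\xi|:z\in\B(a_t,L+1)\}.
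\]
By Step~1, $R(t)\to0$, and $\B(a_t,3L+3)\subset\frac12Z$ for small $t$.

Since $\xi\in\Sigma$, for each $\epsilon\in(0,1)$ there is a holomorphic curve $\Gamma$ with
$\Gamma(0)=\xi$, of some multiplicity $l$, such that
$\operatorname{dist}(\Gamma(\zeta),\partial D)=O(|\zeta|^{l/\epsilon})$. Then $\Gamma(\zeta)+te\in D$ for
$|\zeta|<ct^{\epsilon/l}$, and so $R(t)\ge c_\epsilon t^\epsilon$. Thus $\log R(t)=o(\log t)$.

Fix a large integer $J$ and a small $\eta>0$. As $I\to\infty$, the numbers $\log_2R(\eta^i)$, for
$I\le i\le2I$, lie in an interval of length $o(I)$. By the pigeonhole principle there are an arbitrarily
small $R$ and $t_1>\dots>t_J$ with
\[
t_1\le\eta R,\qquad t_{i+1}\le\eta t_i,\qquad R/2\le R(t_i)\le R .
\]
The constants below do not depend on $J$, $\eta$, $R$ or the $t_i$.

\smallskip\emph{Step 3: an extremal point.}
For $x\in\overline D\cap\frac12Z$ we have $x+t_ie\in Y_{a_{t_i}}$, and we put
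\[
U_i(x)=u_{a_{t_i}}(x+t_ie),\qquad
\psi_j(x)=\frac1J\sum_{i<j}U_i(x)+\frac{|x-\xi|^2}{100R^2}.
\]
By Lemma~\ref{bump}(a),(c), $|U_i(x)-U_i(x')|\preceq|x-x'|/t_i$. Let $M$ be the maximum of $\psi_{J+1}$ on
$\partial D\cap\{|x-\xi|\le4R\}$, attained at $\xi'$. Then $M\ge\psi_{J+1}(\xi)=\frac12$, while the
quadratic term is at most $\frac{16}{100}$. So there is a largest $j$ with $U_j(\xi')>0$. The point
$x_0=\xi'+t_je$ belongs to $\B(a_{t_j},L)$, and hence to
\[
X=\B(a_{t_j},3L+3)\cap\{|x-\xi|\le2R\}.
\]
For $x\in X$ we have $|\pi x-\xi|\le4R$, and $|x-\pi x|\preceq t_j$ by (H1). Over distances $O(t_j)$ the
function $\psi_j$ varies by $O(\eta)$. Therefore $\psi_j\le M+C_0\eta$ on $X$, for some constant $C_0$.
By the choice of $j$ we also have $\psi_j(x_0)\ge M-O(\eta+1/J)$. Put $H=M+C_0\eta-\psi_j$ on $X$, and $H=1$
elsewhere. Then $H\ge0$ and $H(x_0)\preceq\eta+1/J$.

\smallskip\emph{Step 4: $H$ satisfies \eqref{step} with $L'=2L+2$.}
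Let $k_D(x,x_0)<2L+2$ and $H(x)\le\frac14$, and let $\varphi$ be a disc at $x$. Then $x\in X$ and
$\psi_j(x)\ge\frac14$, so the set $\mathcal I=\{i<j:U_i(x)>0\}$ is not empty. We have
$\varphi(\frac12\Delta)\subset\B(a_{t_j},3L+3)\subset\frac12Z$, so $\varphi+t_ie$ maps $\frac12\Delta$ into
$Y_{a_{t_i}}$. Consequently, for $|\zeta|\le\frac14$ and $i\in\mathcal I$,
\[
\varphi(\zeta)+t_ie\in\B(x+t_ie,1)\subset\B(a_{t_i},L+1).
\]
This has two consequences. First, $|\varphi(\zeta)-\xi|\le R(t_i)+t_i\le2R$, so $\varphi(\zeta)\in X$.
Second, by Lemma~\ref{bump}(b), for a suitable unimodular constant $c_i$,
\[
U_i(\varphi(\zeta))\ge\Re\bigl[c_iF_{a_{t_i}}(\varphi(\zeta)+t_ie)\bigr]-\tfrac12,
\]
with equality at $\zeta=0$. For the other indices $i<j$ we use $U_i\circ\varphi\ge0=U_i(x)$. Finally,
$|\varphi-\xi|^2-|\varphi-x|^2$ is harmonic. Adding up, we find a harmonic function $v$ on $\frac14\Delta$ with
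\[
v(0)=H(x),\qquad v\ge H\circ\varphi+\frac{|\varphi-x|^2}{100R^2}\ge0 .
\]
Harnack's inequality for $v$ and the Schwarz lemma for $\varphi-x$ give \eqref{step}.

\smallskip
If $J$ is large and $\eta$ is small, \eqref{chain} applies. It shows that $\B(a_{t_j},L+1)$ has Euclidean
diameter $\preceq R(\eta+1/J)^{1/2}$. Since $|a_{t_j}-\xi|\le\eta R$, we get
\[
R/2\le R(t_j)\preceq R\,(\eta+1/J)^{1/2},
\]
which is false for large $J$ and small $\eta$. Hence $\Sigma$ is empty.
\end{proof}

We close by showing that the converse of Theorem~\ref{conv} fails in $\C^3$. The domain is of the kind
considered by Herbort \cite{He}.

\begin{example}\label{ex}
The pseudoconvex domain
\[
D=\{|z_1|^2+|z_2z_3^2|^2+|z_2|^{12}+|z_3|^{12}<1\}
\]
is bounded and has real-analytic boundary, so it has finite type. Suppose that (H2) holds for some $r$,
with $\beta=\alpha_1=\alpha_2=0$ and with $(p_1,p_2)$ equal to $(2,2)$ and to $(2,4)$. As
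$\|[a]\|_{\lambda,0}=\|[a]\|_{1,0}^\lambda$ for $\lambda\ge1$, \eqref{point} gives
$\|K(\cdot,a)\|_{4,0}\approx K(a,a)^{3/4}$. Hence
\begin{equation}\label{false}
K(a,a)\preceq E_{4,0}(a)^4 .
\end{equation}

For small $t$ let $a^0=(1-2t,0,0)$ and $a=(1-2t,0,t^{1/6})$. The domain contains the polydiscs centered at
$a^0$ with radii $(t,\frac12t^{1/12},\frac12t^{5/24})$ and $(t,\frac12t^{1/3},\frac12t^{1/12})$. If
$\|f\|_{4,0}\le1$, the first one gives $|f(a^0)|^4\preceq t^{-31/12}$, and the second one gives
$|f(a)-f(a^0)|^4\preceq t^{1/3}t^{-17/6}$. So $E_{4,0}(a)^4\preceq t^{-31/12}$.

On the other hand, over the slice of $D$ where $1-|z_1|^2=s$, the integral of $|z_3|^2$ is at most a
constant times
\[
\int_\Delta|z_3|^2\min\{1,s|z_3|^{-4}\}\,d\nu(z_3)\preceq s\log(2/s).
\]
Thus $f=z_3(1+t-z_1)^{-2}$ satisfies $\|f\|_{2,0}^2\preceq t^{-1}\log(1/t)$, while
$|f(a)|^2\approx t^{-11/3}$. This gives $K(a,a)\succeq t^{-32/12}/\log(1/t)$, contradicting \eqref{false}.
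\end{example}

\begin{thebibliography}{99}
\bibitem{AMR} M. Abate, S. Mongodi, J. Raissy, \emph{Toeplitz operators and skew Carleson measures for weighted Bergman spaces on strongly pseudoconvex domains}, arXiv:1905.13056.
\bibitem{AR} M. Abate, J. Raissy, \emph{Skew Carleson measures in strongly pseudoconvex domains}, arXiv:1710.01631.
\bibitem{ARS} M. Abate, J. Raissy, A. Saracco, \emph{Toeplitz operators and Carleson measures in strongly pseudoconvex domains}, J. Funct. Anal. 263 (2012).
\bibitem{Be} S. Bell, \emph{Biholomorphic mappings and the $\bar\partial$-problem}, Ann. of Math. 114 (1981).
\bibitem{BG} A. Bonami, S. Grellier, \emph{Weighted Bergman projections in domains of finite type in $\C^2$}, Contemp. Math. 189 (1995).
\bibitem{Ca1} D. Catlin, \emph{Subelliptic estimates for the $\bar\partial$-Neumann problem on pseudoconvex domains}, Ann. of Math. 126 (1987).
\bibitem{Ca2} D. Catlin, \emph{Estimates of invariant metrics on pseudoconvex domains of dimension two}, Math. Z. 200 (1989).
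\bibitem{CDM} P. Charpentier, Y. Dupain, M. Mounkaila, \emph{Estimates for weighted Bergman projections on pseudo-convex domains of finite type in $\C^n$}, arXiv:1212.1078.
\bibitem{Ch} B.-Y. Chen, \emph{Weighted Bergman spaces and the $\bar\partial$-equation}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem{COT} W. Chen, H. Ouyang, X. Tang, \emph{Toeplitz operators on Bergman spaces of bounded domains with bounded intrinsic geometry}, arXiv:2612.14332.
\bibitem{Chr} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990).
\bibitem{DA} J. D'Angelo, \emph{Real hypersurfaces, orders of contact, and applications}, Ann. of Math. 115 (1982).
\bibitem{DLW} J. Du, S. Li, H. Wulan, \emph{Toeplitz operators and Carleson measure between weighted Bergman spaces induced by regular weights}, arXiv:2204.12211.
\bibitem{En} M. Engli\v s, \emph{Toeplitz operators and weighted Bergman kernels}, J. Funct. Anal. 255 (2008).
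\bibitem{Fe} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. 26 (1974).
\bibitem{He} G. Herbort, \emph{Logarithmic growth of the Bergman kernel for weakly pseudoconvex domains in $\C^3$ of finite type}, Manuscripta Math. 45 (1983).
\bibitem{HLZ} Z. Hu, X. Lv, K. Zhu, \emph{Carleson measures and balayage for Bergman spaces of strongly pseudoconvex domains}, Math. Nachr. 289 (2016).
\bibitem{HWW} Z. Huo, N. Wagner, B. Wick, \emph{Bekoll\'e--Bonami estimates on some pseudoconvex domains}, arXiv:2001.07868.
\bibitem{HK} T. Hyt\"onen, A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012).
\bibitem{KS} N. Kerzman, E. M. Stein, \emph{The Szeg\H o kernel in terms of Cauchy--Fantappi\`e kernels}, Duke Math. J. 45 (1978).
\bibitem{KLT} T. V. Khanh, J. Liu, P. T. Thuc, \emph{Bergman--Toeplitz operators on weakly pseudoconvex domains}, arXiv:1710.10761.
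\bibitem{KT} T. V. Khanh, P. T. Tien, \emph{Bergman--Toeplitz operators between weighted $L^p$-spaces on weakly pseudoconvex domains}, arXiv:1911.03185.
\bibitem{LLW} H. Li, J. Liu, H. Wang, \emph{Carleson measures on convex domains with smooth boundary of finite type}.
\bibitem{Li} E. Ligocka, \emph{The H\"older continuity of the Bergman projection and proper holomorphic mappings}, Studia Math. 80 (1984).
\bibitem{Lu} D. Luecking, \emph{Embedding theorems for spaces of analytic functions via Khinchine's inequality}, Michigan Math. J. 40 (1993).
\bibitem{M1} J. McNeal, \emph{Boundary behavior of the Bergman kernel function in $\C^2$}, Duke Math. J. 58 (1989).
\bibitem{M2} J. McNeal, \emph{Estimates on the Bergman kernels of convex domains}, Adv. Math. 109 (1994).
\bibitem{M3} J. McNeal, \emph{The Bergman projection as a singular integral operator}, J. Geom. Anal. 4 (1994).
\bibitem{NRSW} A. Nagel, J.-P. Rosay, E. M. Stein, S. Wainger, \emph{Estimates for the Bergman and Szeg\H o kernels in $\C^2$}, Ann. of Math. 129 (1989).
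\bibitem{NPT} N. Nikolov, P. Pflug, P. J. Thomas, \emph{On different extremal bases for $\C$-convex domains}, Proc. Amer. Math. Soc. 141 (2013).
\bibitem{PZ} J. Pau, R. Zhao, \emph{Carleson measures and Toeplitz operators for weighted Bergman spaces on the unit ball}, Michigan Math. J. 64 (2015).
\bibitem{WW} S. Wang, Z. Wang, \emph{Toeplitz operators between distinct Bergman spaces}, arXiv:2005.04450.
\end{thebibliography}

\end{document}
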